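\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[text={5.5in,9.5in},centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Occupation times in on-off intermittency]{Occupation times of chaotic walks in on-off intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider skew products of interval diffeomorphisms over expanding or hyperbolic maps, with zero fiber Lyapunov exponent at one end point and a nonnegative exponent at the other. For small perturbations of certain group extensions, orbits are known to leave the neutral boundary infinitely often, but with frequency zero. We show that the time spent away from this boundary is almost surely asymptotic to a constant times the running maximum of a Brownian motion. The constant is given by an infinite ergodic invariant measure. No smallness, monotonicity or domination is assumed, only a cohomological condition and an orbit connecting the boundaries. With two neutral boundaries there is an arithmetic exception, where the constant must be replaced by upper and lower bounds.
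\end{abstract}

\maketitle

\section{Introduction}

We study skew product systems
\[
\hat G(y,x)=(E_m(y),\hat g_y(x))
\]
on $\I\times[0,1]$, and their analogues over hyperbolic maps. Here $E_m(y)=my \bmod 1$ acts on $\I=[0,1]$, and the fiber maps are increasing diffeomorphisms. In the coordinate $\ln(x/(1-x))$ an orbit becomes a chaotic walk on the line, whose steps far to the left are close to $\xi(y)=\ln\hat g_y'(0)$. If $\xi$ has average zero one expects on-off intermittency \cite{PST,HPH}: long laminar phases near $x=0$, interrupted by bursts.

Homburg and Rabodonandrianandraina proved this for small perturbations of the group extension $(y,x)\mapsto(E_m(y),x+\xi(y))$, when $m=2$ and $\xi$ is strictly monotone, or when $m$ is large. According to \cite[Theorems 1.2--1.4]{HR}, the occupation time
\[
N_n(U)=\#\{0\le i<n \;;\; \hat g^i_y(x)\in U\}
\]
of a large interval $U$ that avoids the neutral end points satisfies $N_n(U)\to\infty$ and $N_n(U)/n\to0$ almost surely. We determine the growth of $N_n(U)$, in a class that is not perturbative. When the boundary $x=1$ is repelling, for instance, we find
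\[
N_n(U)\sim c(U)\max_{k\le n}\sum_{i=0}^{k-1}\xi(E_m^i(y))
\]
for almost every $y$ and all $x\in(0,1)$, with $c(U)$ a constant.

Earlier results of this kind concern group extensions or independent fiber maps. For group extensions, ergodicity and Darling--Kac laws follow from local limit theorems \cite{Gu,AD}. Barrientos and Chavez \cite{BC} obtain zero frequency and arcsine laws for systems conjugate to group extensions. For independent fiber maps, zero frequency is in \cite{GH}. Uniqueness of the stationary Radon measure is treated in \cite{BBE,DKNP,BBS} and its tail in \cite{BB}, and Darling--Kac laws for maps that are linear near the end points are in \cite{HY,NNTY}. A nonlinear chaotic walk has no translation symmetry, and its position at time $n$ depends on the entire future of the driving orbit, so these methods do not apply directly.

\subsection{The class of skew product systems}

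Let $\sigma:\Sigma\to\Sigma$ be a two-sided mixing subshift of finite type, and let $\nu$ be the Gibbs measure of a H\"older potential. Through Markov partitions this covers $E_m$ with Lebesgue measure, smooth expanding circle maps and mixing hyperbolic basic sets. Consider
\[
\hat F(\omega,x)=(\sigma\omega,\hat f_\omega(x))
\]
on $\Sigma\times[0,1]$, with iterates $\hat F^n(\omega,x)=(\sigma^n\omega,\hat f^n_\omega(x))$, $n\in\mathbb Z$. For $i=0,1$ put
\[
\xi_i(\omega)=\ln\hat f'_\omega(i),\qquad L_i=\int\xi_i\,d\nu .
\]
Birkhoff sums, in the base or for the skew product, are written $S_n$. A H\"older function on $\Sigma$ is a coboundary if its sums over all periodic orbits vanish. It is \emph{arithmetic} if these sums lie in a discrete subgroup of $\R$.

\begin{definition}\label{d:S}
The class $\hat{\mathcal S}$ is formed by the systems $\hat F$ for which
\begin{enumerate}
\item each $\hat f_\omega$ is an increasing diffeomorphism of $[0,1]$, and $\ln\hat f_\omega'(x)$ is H\"older continuous in $(\omega,x)$;
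\item $L_0=0$ and $L_1\ge0$;
\item neither $\xi_0$ nor $\xi_1$ is a coboundary.
\end{enumerate}
A \emph{connecting orbit} is an orbit with $\hat f^n_\omega(x)\to1$ as $n\to-\infty$ and $\hat f^n_\omega(x)\to0$ as $n\to\infty$.
\end{definition}

The fiber maps may expand or contract more strongly than the base. Condition (3) excludes maps such as $\hat f_\omega(x)=x-x^2(1-x)/2$, which have no bursts. If $L_i=0$, define $s_i>0$ by $s_i^2=\lim\frac1n\int(S_n\xi_i)^2\,d\nu$.

\subsection{Growth of occupation times}

A \emph{test function} is a continuous function on $\Sigma\times[0,1]$ that vanishes near $x=0$ and, if $L_1=0$, also near $x=1$. For large $R$ let
\[
U_R=\begin{cases}[e^{-s_0R},1], & L_1>0,\\ [e^{-s_0R},1-e^{-s_1R}], & L_1=0.\end{cases}
\]

\begin{theorem}\label{t:main}
Let $\hat F\in\hat{\mathcal S}$ have a connecting orbit and take $x\in(0,1)$. On an extension of $(\Sigma,\nu)$ there is a standard Brownian motion $W$ so that, with $\ell(n)=\max_{t\le n}W(t)$, the following holds almost surely.
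\begin{enumerate}
\item For large $R$,
\[
(2-e_R)R\le\liminf_{n\to\infty}\frac{N_n(U_R)}{\ell(n)}\le\limsup_{n\to\infty}\frac{N_n(U_R)}{\ell(n)}\le(2+e_R)R .
\]
The numbers $e_R$ depend only on $\hat F$ and $R$, and tend to $0$ as $R\to\infty$.
\item If $L_1>0$, or if $\xi_0$ is not arithmetic, then for all test functions $\phi$,
\[
\lim_{n\to\infty}\frac{S_n\phi(\omega,x)}{\ell(n)}=\int\phi\,d\mu .
\]
Here $\mu$ is a conservative ergodic invariant Radon measure on $\Sigma\times(0,1)$. It does not depend on $x$, and $\mu(\Sigma\times U_R)\sim2R$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

Let $U=[\epsilon,1]$ if $L_1>0$ and $U=[\epsilon,1-\epsilon]$ if $L_1=0$. For all but countably many $\epsilon$ the boundary of $\Sigma\times U$ has $\mu$-measure zero. Part (2) then gives a Darling--Kac law and a law of the iterated logarithm:
\[
\frac{N_n(U)}{\sqrt n}\xrightarrow{\;d\;}\mu(\Sigma\times U)\,|W(1)|,\qquad
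\limsup_{n\to\infty}\frac{N_n(U)}{\sqrt{2n\ln\ln n}}=\mu(\Sigma\times U)\quad\text{a.s.}
\]
In the case left out of part (2) the limit need not exist, see Example~\ref{ex:arith}.

With a repelling boundary, the normalization can be read off from the base and the connecting orbit is also necessary.

\begin{theorem}\label{t:rep}
For $\hat F\in\hat{\mathcal S}$ with $L_1>0$ the following are equivalent.
\begin{enumerate}
\item There is a connecting orbit.
\item For each $x\in(0,1)$ and $\epsilon>0$, $N_n([\epsilon,1])/n\to0$ for $\nu$-almost all $\omega$.
\item There is a nonzero measure $\mu$, finite on each $\Sigma\times U_R$, so that for $\nu$-almost all $\omega$, all $x\in(0,1)$ and all test functions $\phi$,
\[
\lim_{n\to\infty}\frac{S_n\phi(\omega,x)}{\max_{k\le n}S_k\xi_0(\omega)}=\frac1{s_0}\int\phi\,d\mu .
\]
\end{enumerate}
The measure in (3) is that of Theorem~\ref{t:main}.
\end{theorem}

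\subsection{Linearly expanding maps}

The fiber maps in \cite{HR} are of the form
\begin{equation}\label{e:HR}
\hat g_y(x)=\frac{e^{\xi(y)}x}{1+(e^{\xi(y)}-1)x}+r(y,x),
\end{equation}
with $\xi$ and $r$ smooth, $\int_\I\xi\,dy=0$, $r(y,0)=\partial_xr(y,0)=r(y,1)=0$ and $|\partial_xr|\le r_0$.

\begin{theorem}\label{t:exp}
Let $m\ge2$ and assume that $\xi$ is not a coboundary for $E_m$. For small $r_0$, every system \eqref{e:HR} with $L_1\ge0$ belongs to $\hat{\mathcal S}$ and has a connecting orbit. The function $\xi$ can be arithmetic only if it is cohomologous to a multiple of $2y-1$, and never if $\xi(0)=\xi(1)$.
\end{theorem}

A coboundary vanishes at the fixed points $k/(m-1)$. So a strictly monotone $\xi$ is never a coboundary, and a nonzero $\xi$ is not one for large $m$. Theorems~1.2--1.4 of \cite{HR} therefore follow from Theorem~\ref{t:main}(1).

\subsection{Methodology}

From \cite{HR} we take the use of the Poisson equation, the comparison with an adapted walk, and the iteration of curves. We use the comparison only to show that fiber derivatives grow subexponentially. This replaces domination: at suitable stopping times, which are hyperbolic times as in \cite{ABV}, iterated curves have bounded slope. They form a Markov chain, similar to the standard pairs of \cite{Do}.

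Occupation measures of the chain accumulate on stationary measures, by a version of Breiman's argument \cite{Br}. Their size is found from a discrete Tanaka formula and Skorokhod's reflection argument.

To see that the limit is unique we bound the variation of $x\mapsto S_n\phi(\omega,x)$ by the occupation time of the inverse walk. The inverse walk plays a related role for independent maps in \cite{DKNP,BBS}. We combine this bound with second order averages as in \cite{ADF} and nonuniform stable holonomies as in \cite{Vi}. Facts on Gibbs measures and on walks with small drift are collected in the appendices.

\section{A Markov chain of curves}\label{s:curves}

Throughout, $\hat F\in\hat{\mathcal S}$ has a connecting orbit unless stated otherwise. We write $C$ for a generic constant and $x^\pm=\max\{\pm x,0\}$. Let $\dist(\omega,\eta)=\theta^{\min\{|i|\,;\,\omega_i\ne\eta_i\}}$, with $\theta=e^{-3\varepsilon}$ so close to $1$ that the H\"older data below are Lipschitz. The sets $W^u(\omega)$ and $W^s(\omega)$ consist of the sequences that agree with $\omega$ at all indices $i\le0$ and $i\ge0$ respectively. The $\sigma$-algebra $\mathcal F_n$ is generated by the coordinates $i\le n$, and $\nu_\omega$ is the conditional measure on $W^u(\omega)$.

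\subsection{The walk on the line}

In the coordinate $x=\ln(u/(1-u))$ we get a skew product $F$ on $\Sigma\times\R$ with fiber maps
\[
f_\omega(x)=x+\ln\frac{\hat f_\omega(u)}{u}-\ln\frac{1-\hat f_\omega(u)}{1-u}.
\]
Both quotients are averages of $\hat f'_\omega$. Hence $f'_\omega(x)$ is continuous in $(\omega,x)$ and
\begin{equation}\label{e:class}
|\ln f'_\omega(x)|\le C_0e^{-c_0|x|},\qquad |f_\omega(x)-f_\eta(x)|\le C_0\dist(\omega,\eta).
\end{equation}
With $\xi_-=\xi_0$ and $\xi_+=-\xi_1$ it follows that
\begin{equation}\label{e:ends}
|f_\omega(x)-x|\le D,\qquad |f_\omega(x)-x-\xi_\pm(\omega)|\le Ce^{-c_0|x|}\quad\text{for }\pm x\ge0 .
\end{equation}

Let $u_\pm$ be the functions that \eqref{e:poisson} assigns to $\xi_\pm$. Conjugate by $x\mapsto x-u_-(\omega)\vartheta(x)-u_+(\omega)(1-\vartheta(x))$, where $\vartheta$ is smooth, has small derivative, and equals $1$ near $-\infty$ and $0$ near $\infty$. This keeps \eqref{e:class} and \eqref{e:ends} and changes $\xi_\pm$ by coboundaries. From now on we may thus assume that
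\begin{equation}\label{e:normal}
\xi_-\text{ and }\xi_++L_1\text{ are $\mathcal F_1$-measurable, with mean zero for every }\nu_\omega .
\end{equation}
Then $s_0^2=\int\xi_-^2\,d\nu$, and $s_1^2=\int\xi_+^2\,d\nu$ if $L_1=0$. Horizontal graphs have become graphs with a common Lipschitz constant. We choose $C_0$ so that \eqref{e:class} also holds for $F^{-1}$.

Put $B_0=C_0\sum_{k\ge1}e^{-2\varepsilon k}$. Call $n$ a \emph{shadowing time} for the orbit $x_i=f^i_\omega(x)$ if $|f^n_\eta(x)-x_n|\le B_0$ whenever $\eta_i=\omega_i$ for $|i|\le n$. The next lemma uses only \eqref{e:class}.

\begin{lemma}\label{l:shadow}
If $|x_i|\to\infty$, then all large $n$ are shadowing times. If the orbit visits each compact interval with frequency zero, then the shadowing times have positive lower density.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the supremum of $|\ln f'|$ over $\Sigma\times[x_i-B_0,x_i+B_0]$, and let $\delta_i=|f^i_\eta(x)-x_i|$. While $\delta_i\le B_0$ we have $\delta_{i+1}\le e^{\alpha_i}\delta_i+C_0\theta^{n-i}$. So $n$ is a shadowing time if
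\[
C_0\sum_{l=0}^{n-1}\theta^{n-l}\exp\Big(\sum_{l<i<n}\alpha_i\Big)\le B_0 .
\]
In the first case $\alpha_i\to0$, and the left side tends to $C_0\sum_{k\ge1}\theta^k<B_0$. In the second case the $\alpha_i$ are bounded with Ces\`aro limit zero. Pliss' lemma \cite{ABV} then gives a set of $n$ of positive lower density with $\sum_{l\le i<n}\alpha_i\le\varepsilon(n-l)$ for all $l<n$.
\end{proof}

An $\mathcal F_n$-measurable upper bound for the walk is
\[
\bar f^n_\eta(x)=\sup\{f^n_{\eta'}(x)\;;\;\eta'_i=\eta_i\text{ for }i\le n\}.
\]

\begin{lemma}\label{l:descent}
Let $\psi$ be H\"older with $\int\psi\,d\nu<0$. There are $C,a>0$ so that for each $(\omega,x)$ some $\eta\in W^u(\omega)$ satisfies
\[
\bar f^n_\eta(x)\le x+C-an,\qquad S_n\psi(\eta)\le C-an\qquad\text{for all }n\ge0 .
\]
For $x$ below some constant $-A_0$, no connecting orbit is needed.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:periodic} and mixing there is $n_1$ with the following property. For either sign, every past has a continuation by $n_1$ symbols with $S_{n_1}\xi_\pm\le-2$ and $S_{n_1}\psi\le-1$, whatever symbols follow. By \eqref{e:ends} there is $A_0$ so that this continuation gives $\bar f^{n_1}_\eta(x)\le x-1$ for $\pm x\ge A_0$.

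Let $z_k=f^k_{\omega^*}(z)$ be a connecting orbit and let $k$ be large. By Lemma~\ref{l:shadow} for $F$ and $F^{-1}$, the word $\omega^*_{-k}\cdots\omega^*_k$ takes every point below $z_{-k}-B_0$ to a point below $z_k+B_0$, whatever symbols surround it. Any past can be joined to this word in a number of steps independent of $k$. So there is $n_2$ such that every past has a continuation with $\bar f^{n_2}_\eta(A_0)\le-A_0$.

Now concatenate, keeping track of an upper bound $t$ for the position and starting from $t=x$. If $|t|\ge A_0$, use a continuation of the first kind and replace $t$ by $t-1$. Otherwise use one of the second kind and replace $t$ by $-A_0$. The second kind occurs at most once.
\end{proof}

\subsection{Growth of fiber derivatives}

Let $\Lambda_n(\omega)=\sup_x|\ln(f^n_\omega)'(x)|$. These functions are continuous and form a subadditive sequence.

\begin{proposition}\label{p:subexp}
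No $F$-invariant probability measure on $\Sigma\times\R$ has marginal $\nu$. Moreover, $\frac1n\int\Lambda_n\,d\nu\to0$.
\end{proposition}

\begin{proof}
Fix a large $N$, and put $v_0=x$ and $v_{k+1}=\bar f^N_{\sigma^{kN}\omega}(v_k)$. This walk is adapted to $(\mathcal F_{kN})$, has bounded steps and satisfies $v_k\ge f^{kN}_\omega(x)$. By Lemma~\ref{l:descent}, \eqref{e:ends} and \eqref{e:normal}, parts (1) and (2) of Lemma~\ref{l:drift} apply. In particular $\E(v_k^-)^2\le x^2+Ck$.

With $V$ and $p_0$ from that lemma, write $V(v_k)=V(x)+Q_k-R_k$, where $Q$ is a martingale with bounded increments, $R$ is predictable and nondecreasing, and $Q_0=R_0=0$. Then
\[
\E R_k\le V(x)+C\E v_k^-=O(\sqrt k),\qquad \E|Q_k|=2\E Q_k^-\le2|V(x)|+C\E v_k^- .
\]
At each step $V(v_k)$ drops by at least $1$ with conditional probability at least $p_0$. So either $R$ increases by at least $1/2$, or the increment of $Q$ has conditional variance at least $p_0/4$. Hence $\E Q_k^2+\E R_k\ge p_0k/4$. Since $\E Q_k^4\le Ck^2$, H\"older's inequality shows that $\E|Q_k|$, and so $\E v_k^-$, is at least a positive constant times $\sqrt k$ for large $k$. By the Paley--Zygmund inequality there is $p_1>0$, independent of $x$, with
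\[
\nu(v_k\le-p_1\sqrt k)\ge p_1\quad\text{for large }k .
\]
An invariant probability measure $\mathfrak m$ with marginal $\nu$ would satisfy, by monotonicity,
\[
\mathfrak m\big(\Sigma\times(-\infty,-p_1\sqrt k]\big)\ge p_1-\mathfrak m\big(\Sigma\times(x,\infty)\big).
\]
Letting $k\to\infty$ and then $x\to\infty$ gives a contradiction.

For the second claim choose measurable $t_n(\omega)$ with $|\ln(f^n_\omega)'(t_n(\omega))|\ge\Lambda_n(\omega)-1$. The measures $\frac1n\sum_{i<n}F^i_*(\mathrm{id},t_n)_*\nu$ on $\Sigma\times[-\infty,\infty]$ accumulate on invariant measures with marginal $\nu$. By the first claim and ergodicity of $\nu$, these live on $\Sigma\times\{\pm\infty\}$. The continuous function $|\ln f'|$ vanishes there, and the claim follows.
\end{proof}

Choose $q$ with $\int\Lambda_q\,d\nu<\varepsilon q$. Subadditivity gives $\Lambda_n\le C+S_n\Lambda_q/q$. Approximate $\Lambda_q/q-\varepsilon$ from above by a locally constant function and compose it with a power of $\sigma$. We obtain a function $\psi$ of $\omega_0,\dots,\omega_r$, fixed from now on, with
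\begin{equation}\label{e:psi}
\int\psi\,d\nu<0,\qquad \Lambda_n\le C+\varepsilon n+S_n\psi .
\end{equation}

\subsection{Curves}

A \emph{curve} is a function $\gamma:W^u(\omega)\to\R$, for some $\omega$, with Lipschitz constant at most $d$. We write $\PP_\gamma=\nu_\omega$ and call $X(\gamma)=\int\gamma\,d\PP_\gamma$ its height. Curves converge if their pasts converge and they converge uniformly as functions of the future. By the Arzel\`a--Ascoli theorem the sets $\{|X|\le A\}$ are compact.

A \emph{marked curve} is a pair $(\gamma,\eta)$ with $\eta$ in the domain of $\gamma$. It determines the orbit $x_i=f^i_\eta(\gamma(\eta))$. Define the stopping time
\[
\tau=r+\min\{n\ge n_0\;;\;S_n\psi=\min_{0\le i\le n}S_i\psi\}.
\]
The map $F^\tau$ sends the part of the graph of $\gamma$ over $\{\eta'\,;\,\eta_i'=\eta_i\text{ for }i\le\tau(\eta)\}$ onto the graph of a function $\gamma_1$ on $W^u(\sigma^\tau\eta)$. Put $T(\gamma,\eta)=(\gamma_1,\sigma^\tau\eta)$.

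\begin{lemma}\label{l:chain}
For large $d$, and then large $n_0$, the function $\gamma_1$ is a curve. There are $\kappa,p_0>0$ so that, with $c_1=\min\{c_0,\kappa/(2D)\}$, $X=X(\gamma)$ and $\Delta=X(\gamma_1)-X$,
\[
\E_\gamma e^{2\kappa\tau}\le C,\qquad|\Delta|\le2d+D\tau,\qquad\PP_\gamma(\Delta\le-1)\ge p_0 ,
\]
and for $\pm X\ge0$,
\begin{gather}
|x_\tau-x_0-S_\tau\xi_\pm|\le Ce^{\kappa\tau-c_1|X|},\label{e:block}\\
\E_\gamma\Delta=\E_\gamma\tau\int\xi_\pm\,d\nu+O(e^{-c_1|X|}).\label{e:mean}
\end{gather}
\end{lemma}

\begin{proof}
If $\tau>n+r$ then $S_n\psi\ge-n_0\|\psi\|_\infty$. So $\tau$ has exponential tails by \eqref{e:LD}.

By \eqref{e:psi} and the definition of $\tau$, $\Lambda_{\tau-i}\circ\sigma^i\le C+\varepsilon(\tau-i)$ for $0\le i\le\tau$. If $\eta,\eta'$ agree up to index $\tau$, then $\dist(\sigma^i\eta,\sigma^i\eta')=\theta^{\tau-i}\dist(\sigma^\tau\eta,\sigma^\tau\eta')$. Replacing the fiber maps along $\eta$ by those along $\eta'$ one at a time gives
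\[
\operatorname{Lip}\gamma_1\le C\Big(de^{-2\varepsilon n_0}+\sum_{k\ge1}e^{-2\varepsilon k}\Big),
\]
with $C$ independent of $d$ and $n_0$. This is at most $d$ for large $d$ and $n_0$.

Take $\eta$ from Lemma~\ref{l:descent} for $x=\max\gamma$. Then $\tau(\eta)$ is bounded independently of $\gamma$. On the corresponding cylinder $\Delta\le d+C-an_0$, which is at most $-1$ for large $n_0$.

As $|x_i-X|\le d+D\tau$ for $i\le\tau$, \eqref{e:block} follows from \eqref{e:ends}. Finally $\E_\gamma\Delta=\E_\gamma(x_\tau-x_0)$, so \eqref{e:mean} follows from \eqref{e:block}, \eqref{e:normal} and optional stopping.
\end{proof}

We take $d$ so large that the original horizontal graphs consist of curves. Write $T^j(\gamma,\eta)=(\gamma_j,\sigma^{\tau_j}\eta)$ and $X_j=X(\gamma_j)$, and let $\E_j$ denote expectation given $\mathcal F_{\tau_j}$. Given $\mathcal F_{\tau_j}$, the point $\sigma^{\tau_j}\eta$ has law $\PP_{\gamma_j}$, so $(\gamma_j)$ is a Markov chain. Lemma~\ref{l:drift}(2) yields
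\begin{equation}\label{e:sqrt}
\E_\gamma\sum_{i<j}e^{-c_1|X_i|}\le C(|X_0|+\sqrt j).
\end{equation}

The same construction for the inverse map controls the lengths of iterated intervals.

\begin{lemma}\label{l:inverse}
For compact intervals $I,J$ there is $C$ so that
\[
\sum_{i<n}\int|f^i_\omega(I)\cap J|\,d\nu(\omega)\le\begin{cases}C\sqrt n,&L_1=0,\\ C,&L_1>0.\end{cases}
\]
\end{lemma}

\begin{proof}
By invariance of $\nu$ the left side equals $\int_J\sum_{i<n}\nu\{f^{-i}_\omega(t)\in I\}\,dt$. We must therefore bound the expected number of visits of a backward orbit to $I$.

Conjugate $F^{-1}$ by $x\mapsto-x$. The result is a skew product over $\sigma^{-1}$ that satisfies \eqref{e:class} and has a connecting orbit. Its displacement functions are not coboundaries and have means $-L_1$ at $-\infty$ and $0$ at $\infty$. Normalize it as in \eqref{e:normal}. Its functions $\Lambda_n$ are those of $F$ up to a shift and a bounded error, so they obey a bound \eqref{e:psi}. The proofs of Lemmas~\ref{l:descent} and~\ref{l:chain} use of the means only that they are nonpositive, and give a chain of curves for this system.

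For that chain, the number of visits to a given compact interval between times $\tau_j$ and $\tau_{j+1}$ has conditional expectation at most $Ce^{-c_1|X_j|}$. Sum over $j<n$, using Lemma~\ref{l:drift}(2) if $L_1=0$ and Lemma~\ref{l:drift}(3) if $L_1>0$.
\end{proof}

\section{Occupation times}\label{s:occ}

In this section, almost sure statements hold under $\PP_\gamma$ for every curve $\gamma$. Take $0<c\le c_1/2$ and define
\[
\begin{array}{lll}
\rho(x)=x^-/s_0, & w(x)=e^{-cx^-}, & \text{if }L_1>0,\\[2pt]
\rho(x)=x^-/s_0+x^+/s_1,\quad & w(x)=e^{-c|x|},\quad & \text{if }L_1=0 .
\end{array}
\]
We also write $w$ for the function $w(X)$ on curves, and put $H_j=\sum_{i<j}w(X_i)$.

\subsection{A discrete Tanaka formula}

If $L_1>0$ let $\zeta_i=\xi_-\circ\sigma^i/s_0$. If $L_1=0$, take a continuous $\chi:\R\to[0,1]$ that is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $\chi_i=\chi(X_j)$ for $\tau_j\le i<\tau_{j+1}$, and
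\[
\zeta_i=\chi_i\,\xi_-\circ\sigma^i/s_0-(1-\chi_i)\,\xi_+\circ\sigma^i/s_1 .
\]
In both cases $M_n=\sum_{i<n}\zeta_i$ is a martingale with bounded increments. Let $M_n^*=\max_{k\le n}M_k$. On marked curves define $Y=\rho(x_\tau)-\rho(x_0)+M_\tau$, and let $K_j=\sum_{i<j}Y\circ T^i$. Then
\begin{equation}\label{e:tanaka}
M_{\tau_j}=K_j+\rho(x_0)-\rho(x_{\tau_j}).
\end{equation}

Call a function $\Psi$ on marked curves \emph{admissible} if it is continuous on $\{\tau<\infty\}$ and $|\Psi|\le Cw^2e^{\kappa\tau}$. By \eqref{e:block} and $|x_i-X|\le d+D\tau$, the following are admissible: $Y$, the function $S_\tau\phi$ for a test function $\phi$, and $\Phi\circ T$ for a continuous compactly supported function $\Phi$ on curves.

\begin{lemma}\label{l:BM}
On an extension of the probability space there is a Brownian motion with $M_n=W(n)+O(n^{2/5})$ almost surely. This also holds under a mixture of measures $\PP_\gamma$ with bounded heights. Almost surely $H_j\to\infty$ and, for $\tau_j\le n<\tau_{j+1}$,
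\begin{equation}\label{e:max}
\ell(n)\sim M_n^*\sim\max_{i\le j}M_{\tau_i},\qquad \tau_{j+1}-\tau_j=o(\ell(n)).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_n=0$ if $L_1>0$. Otherwise let $B_n$ count the $i<n$ with $0<\chi_i<1$ or $\chi_{i+1}\ne\chi_i$. Apply \eqref{e:poisson} to $\xi_\pm^2$ and sum by parts to get
\begin{equation}\label{e:qv}
\sum_{i<n}\zeta_i^2=n+M_n'+O(1+B_n),
\end{equation}
with $M'$ a martingale with bounded increments. The $j$th block contributes to $B_n$ only if $|X_j|\le1+|X_{j+1}-X_j|$, so
\begin{equation}\label{e:switch}
\E_j(B_{\tau_{j+1}}-B_{\tau_j})\le Ce^{-c_1|X_j|}.
\end{equation}
By \eqref{e:sqrt}, $\E B_n=O(\sqrt n)$. The Borel--Cantelli lemma along powers of $2$ gives $B_n=O(n^{2/3})$. Hence $\sum_{i<n}\zeta_i^2=n+O(n^{2/3})$ almost surely.

Skorokhod's embedding \cite[Theorem A.1]{HH} represents $M_n$ as $W(t_n)$, where $t_n-\sum_{i<n}\zeta_i^2$ is a martingale whose increments are bounded in $L^2$. So $t_n=n+O(n^{2/3})$, and $M_n=W(n)+O(n^{2/5})$. By Borel--Cantelli, $\ell(n)\ge n^{0.45}$ eventually and $\tau_{j+1}-\tau_j=O(\ln j)$. This proves \eqref{e:max}.

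On the event that $H_j$ is bounded, $\sum_j(w^2e^{\kappa\tau})\circ T^j$ converges almost surely, because the sum of its conditional expectations does. Then $K_j$ is bounded, and by \eqref{e:tanaka} $M_{\tau_j}$ is bounded above. By \eqref{e:max} this event has probability zero.
\end{proof}

We will use the martingale law of large numbers in the following form. If $k$ is fixed, $U_i$ is $\mathcal F_{\tau_{i+k}}$-measurable and $\E_iU_i^2\le Cw(X_i)$, then almost surely
\begin{equation}\label{e:LLN}
\sum_{i<j}(U_i-\E_iU_i)=o(H_j).
\end{equation}
Indeed, $\sum_iw(X_i)/(1+H_{i+1})^2\le1$, so martingale convergence and Kronecker's lemma apply to each residue class of $i$ modulo $k$. As $H_j$ increases, the bound $o(H_j)$ holds uniformly for sums over subintervals of $[0,j)$.

\subsection{Stationary measures}

\begin{lemma}\label{l:tight}
There are $A$ and constants $C_\beta$ so that almost surely, for each $\beta>0$, all large $j$ and all $i\le j$,
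\begin{equation}\label{e:tight}
H_j-H_i\le C_\beta\#\{i\le l<j\;;\;|X_l|\le A\}+\beta H_j .
\end{equation}
If $L_1>0$, then also, for all integers $B\ge1$,
\begin{equation}\label{e:right}
\limsup_{j\to\infty}H_j^{-1}\#\{l<j\;;\;X_l\ge B\}\le C/B .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_1>0$ and $\Phi(x)=\int_0^x\min\{t^+,B\}\,dt$. Since $0\le\Phi''\le\one_{(0,\infty)}$, Lemma~\ref{l:chain} gives
\[
\E_l\Phi(X_{l+1})-\Phi(X_l)\le-L_1\min\{X_l^+,B\}+Cw(X_l),
\]
with $C$ independent of $B$. Now \eqref{e:LLN} applies to the increments of $\Phi(X_l)$, and $\Phi\ge0$. Summing gives \eqref{e:right}.

For any $L_1\ge0$, apply \eqref{e:LLN} to the increments of the bounded sequence $e^{-c|X_l|}$. By \eqref{e:convex},
\[
\sum_{i\le l<j}e^{-c|X_l|}\le C\#\{i\le l<j\;;\;|X_l|\le A\}+o(H_j).
\]
This is \eqref{e:tight} if $L_1=0$. If $L_1>0$, use $w(x)\le e^{cB}e^{-c|x|}+\one_{[B,\infty)}(x)$ and \eqref{e:right}.
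\end{proof}

For a Radon measure $\Pi$ on curves, let $\hat\Pi=\Pi(d\gamma)\PP_\gamma(d\eta)$. If $\Pi$ is stationary for the chain, then $\hat\Pi$ is $T$-invariant. Let $\mathcal P_0$ be the set of stationary $\Pi$ with $\Pi(w)\le1$ and
\[
I(\lambda):=\Pi(e^{-\lambda\rho(X)})<\infty\quad\text{for all }\lambda>0 .
\]
Let $\mathcal P\subset\mathcal P_0$ be given by $\Pi(|X|\le A)\ge1/(2C_{1/2})$.

\begin{lemma}\label{l:limit}
Almost surely, every sequence of pairs $i\le j$ with $j\to\infty$ has a subsequence along which, for some $\Pi\in\mathcal P_0$,
\[
\frac1{H_j}\sum_{i\le l<j}\Psi\circ T^l\to\hat\Pi(\Psi)\quad\text{for all admissible }\Psi .
\]
If $i=0$ throughout then $\Pi\in\mathcal P$. If $H_j-H_i=o(H_j)$ then $\Pi=0$.
\end{lemma}

\begin{proof}
The measures $H_j^{-1}\sum_{i\le l<j}\delta_{\gamma_l}$ give $w$ the integral $1-H_i/H_j$. So they have a vague limit $\Pi$ along a subsequence, with $\Pi(w)\le1$, and $\Pi=0$ in the last case.

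Apply \eqref{e:LLN} to the products $\Phi(\gamma_l)\one_Z(\sigma^{\tau_l}\eta)$. Here $\Phi$ runs through a countable dense set of compactly supported continuous functions, and $Z$ through the cylinders in the positive coordinates. As $\gamma\mapsto\PP_\gamma(Z)$ is continuous, the occupation measures of the marked curves converge vaguely to $\hat\Pi$.

To pass to admissible functions, put $\Theta_B=w^2e^{\kappa\tau}\one\{|X|>B\text{ or }\tau>B\}$. As $B\to\infty$ we have $\E_\gamma\Theta_B\le o(1)w$, apart from a term $C\one\{X>B\}$ when $L_1>0$. By \eqref{e:LLN} and \eqref{e:right}, $\limsup_jH_j^{-1}\sum_{l<j}\Theta_B\circ T^l$ tends to zero as $B\to\infty$. So does $\hat\Pi(\Theta_B)$. Since $\{\tau\le B\}$ is open and closed, the stated convergence follows by truncation. Taking $\Psi=\Phi\circ T-\Phi$ shows that $\Pi$ is stationary.

Inequality \eqref{e:tight} with $i=0$ and $\beta=1/2$ gives the lower bound in the definition of $\mathcal P$. The same inequality, for a smaller value of $c$, shows that $\sum_{l<j}e^{-\lambda\rho(X_l)}=O(H_j)$ for each $\lambda>0$. Hence $I(\lambda)<\infty$.
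\end{proof}

Each $\Pi\in\mathcal P_0$ defines an $F$-invariant Radon measure $\tilde\mu_\Pi$ by $\tilde\mu_\Pi(\phi)=\hat\Pi(S_\tau\phi)$. The next lemma shows that $\hat\Pi(Y)$ governs its growth at the neutral ends.

\begin{lemma}\label{l:flux}
We have $\hat\Pi(Y)\ge0$ on $\mathcal P_0$ and $\inf_{\mathcal P}\hat\Pi(Y)>0$. The measures $\mu_\Pi=\tilde\mu_\Pi/\hat\Pi(Y)$ satisfy $\mu_\Pi(\rho\le R)\sim2R$ as $R\to\infty$, uniformly in $\Pi\in\mathcal P$.
\end{lemma}

\begin{proof}
Fix $k$, let $\lambda$ be small, and abbreviate $I=I(\lambda)$, $g=e^{-\lambda\rho(x_0)}$ and $M=M_{\tau_k}$. All estimates are uniform in $\Pi\in\mathcal P_0$. Note that $I$ is comparable to $\tilde\mu_\Pi(e^{-\lambda\rho})$.

Put $\Gamma=\rho(x_{\tau_k})-\rho(x_0)=K_k-M$. We have $|\Gamma|+|M|\le C\tau_k$, $|K_k|\le C_kw^2e^{\kappa\tau_k}$ and $\E_\gamma e^{2\kappa\tau_k}\le C_k$. Invariance gives $\hat\Pi(g(e^{-\lambda\Gamma}-1))=0$, so by Taylor's formula
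\[
\hat\Pi(gK_k)-\hat\Pi(gM)=\tfrac\lambda2\hat\Pi(g\Gamma^2)+O_k(\lambda^2I).
\]
The first term is $k\hat\Pi(Y)+O_k(\lambda)$. The second is $O(\sqrt k\,\lambda I)$, because $g=e^{-\lambda\rho(X)}(1+O(\lambda))$, $\E_\gamma M=0$ and $\E_\gamma M^2\le Ck$. By \eqref{e:qv} and \eqref{e:switch}, $\E_\gamma M^2=\E_\gamma\tau_k+O(1)+O_k(w)$. Therefore
\begin{align*}
\hat\Pi(g\Gamma^2)&=\hat\Pi(e^{-\lambda\rho(X)}\tau_k)+O(I)+O_k(1+\lambda I)\\
&=k\tilde\mu_\Pi(e^{-\lambda\rho})+O(I)+O_k(1+\lambda I).
\end{align*}
Divide by $k\lambda/2$ and take $k$ large. For each $\beta>0$ there is then $C'_\beta$ so that, for all small $\lambda$,
\begin{equation}\label{e:laplace}
\Big|\frac2\lambda\hat\Pi(Y)-\tilde\mu_\Pi(e^{-\lambda\rho})\Big|\le\beta\tilde\mu_\Pi(e^{-\lambda\rho})+C'_\beta .
\end{equation}
Letting $\lambda\to0$ gives $\hat\Pi(Y)\ge0$.

If the chain enters $\{|X|\le A\}$ before step $j$, then $\rho(X_0)\le C(1+\tau_j)$. For $\lambda$ small in terms of $j$, this event has probability at most $2e^{-\lambda\rho(X_0)}$. Stationarity and \eqref{e:sqrt}, applied from the entrance time, give
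\[
j\,\Pi(|X|\le A)\le C\sqrt j\,I(\lambda).
\]
So $I(\lambda)\to\infty$ as $\lambda\to0$, uniformly on $\mathcal P$. Now \eqref{e:laplace} shows that $\inf_{\mathcal P}\hat\Pi(Y)>0$ and that $\lambda\mu_\Pi(e^{-\lambda\rho})\to2$ uniformly.

For any $\Pi_n\in\mathcal P$ and $R_n\to\infty$, the measures $R_n^{-1}(\rho/R_n)_*\mu_{\Pi_n}$ thus have Laplace transforms that tend to $2/t$. By the continuity theorem they converge to twice Lebesgue measure on $[0,\infty)$.
\end{proof}

\begin{proposition}\label{p:occ}
Almost surely $K_j\sim M^*_{\tau_j}$ and $\liminf K_j/H_j>0$. Moreover, almost surely every sequence $n\to\infty$ has a subsequence along which, for some $\Pi\in\mathcal P$,
\[
S_n\phi/M_n^*\to\mu_\Pi(\phi)\quad\text{for all test functions }\phi .
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{l:limit} and~\ref{l:flux} give $\liminf K_j/H_j>0$ and $\max_{i\le j}K_i=K_j+o(H_j)$. As $\rho\ge0$, \eqref{e:tanaka} yields $\max_{i\le j}M_{\tau_i}\le K_j+o(H_j)$.

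For the reverse inequality let $i\le j$ be the last index with $|X_i|\le A$. By \eqref{e:tight} it exists for large $j$, and $H_j-H_i=o(H_j)$. So $K_j-K_i=o(H_j)$ by Lemma~\ref{l:limit}, while $M_{\tau_i}\ge K_i-C$ by \eqref{e:tanaka}. With \eqref{e:max} we obtain $K_j\sim M^*_{\tau_j}$.

For $\tau_j\le n<\tau_{j+1}$, \eqref{e:max} also gives $S_n\phi=\sum_{l<j}(S_\tau\phi)\circ T^l+o(K_j)$. Apply Lemma~\ref{l:limit} to $S_\tau\phi$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
The graph $\Sigma\times\{x\}$ with the measure $\nu$ is a mixture of curves of bounded height. Take $W$ from Lemma~\ref{l:BM}. The indicator of $\Sigma\times U_R$ lies between two test functions that are $1$ on $\{\rho\le R-C\}$ and $0$ on $\{\rho\ge R+C\}$. Now use Proposition~\ref{p:occ} and Lemma~\ref{l:flux}.
\end{proof}

\subsection{A criterion for convergence}

Call a test function \emph{regular} if it is Lipschitz on $\Sigma\times\R$ and locally constant in $x$ outside a compact interval $J$. For such $\phi$ and a compact interval $I$, monotonicity of the fiber maps gives
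\begin{equation}\label{e:var}
\operatorname{Var}_IS_n\phi(\omega,\cdot)\le C\sum_{i<n}|f^i_\omega(I)\cap J| ,
\end{equation}
where $\operatorname{Var}_I$ denotes total variation on $I$. Define
\[
\mathcal A_N\phi=\frac{\sqrt{\pi/2}}{\ln N}\sum_{n=1}^Nn^{-3/2}S_n\phi,\qquad
\mathcal B_a=\{(\omega,x)\;;\;\mathcal A_N\phi(\omega,x)\to a\}.
\]
The sets $\mathcal B_a$ are $F$-invariant, and we write $\mathcal B_a(\omega)$ for their fibers. Say that $a$ is a \emph{value} of $\phi$ if $\PP_\gamma$-almost all points of some curve $\gamma$ lie in $\mathcal B_a$.

\begin{lemma}\label{l:crit}
If every regular test function has at most one value, then the conclusion of Theorem~\ref{t:main}(2) holds.
\end{lemma}

\begin{proof}
Let $\Pi\in\mathcal P$. Since $w$ is integrable and $H_j\to\infty$, the map $T$ is conservative for $\hat\Pi$. By Hopf's ratio ergodic theorem \cite{Aa}, for integrable $\Psi$ the ratios $H_j^{-1}\sum_{l<j}\Psi\circ T^l$ converge almost everywhere to an invariant function $\bar\Psi$ with $\hat\Pi(w\bar\Psi)=\hat\Pi(\Psi)$.

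Invariant functions depend on the curve only. Indeed, for an invariant set $G$ we have $\PP_{\gamma_j}(G)\to\one_G$ by martingale convergence, while $\PP_{\gamma_0}(G)$ is a limit point of this sequence by Poincar\'e recurrence.

By Proposition~\ref{p:occ}, for $\Pi$-almost every $\gamma$ the ratio $S_n\phi/M_n^*$ therefore converges almost surely to the constant $a(\gamma)=\overline{S_\tau\phi}/\bar Y$. The ergodic theorem for the scaling flow of Brownian motion gives
\[
\frac1{\ln N}\int_1^Nt^{-3/2}\ell(t)\,dt\to\E\ell(1)=\sqrt{2/\pi}.
\]
So for regular $\phi$, $a(\gamma)$ is a value, and hence equals the only value $a$. Integrating gives $\mu_\Pi(\phi)=a$. Thus all $\mu_\Pi$ equal one measure $\mu$, and Proposition~\ref{p:occ} gives the convergence.

Finally, $\mu$-almost every point is an iterate of a $\hat\Pi$-typical point. At such points, $S_n\phi'\to\infty$ and $S_n\phi/S_n\phi'\to\mu(\phi)/\mu(\phi')$ for test functions with $\mu(\phi')>0$. So $\mu$ is conservative and, by Hopf's theorem, ergodic.
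\end{proof}

Values will be compared by moving points along local stable sets into a common fiber. Let $b(\omega)=\sup_{n\ge0}S_n\psi(\omega)$. It is finite almost everywhere and constant on $W^s(\omega)$.

\begin{lemma}\label{l:hol}
If $b(\omega)<\infty$ and $\eta\in W^s(\omega)$, there is a continuous nondecreasing map $h:\R\to\R$ with $|h(x)-x|\le Ce^{b(\omega)}\dist(\eta,\omega)$ and $h(\mathcal B_a(\eta))\subset\mathcal B_a(\omega)$.
\end{lemma}

\begin{proof}
Put $h_n=(f^n_\omega)^{-1}\circ f^n_\eta$. By \eqref{e:class} and \eqref{e:psi},
\[
|h_{n+1}-h_n|\le e^{\Lambda_{n+1}(\omega)}C_0\theta^n\dist(\eta,\omega)\le Ce^{b(\omega)-2\varepsilon n}\dist(\eta,\omega).
\]
So $h_n$ converges uniformly to a map $h$, and $|f^n_\omega(h(x))-f^n_\eta(x)|\le Ce^{2b(\omega)-\varepsilon n}$. Hence $S_n\phi(\omega,h(x))-S_n\phi(\eta,x)$ is bounded.
\end{proof}

Let $a$ be a value, attained on the curve $\gamma$. The futures of the $\eta$ with $(\eta,\gamma(\eta))\notin\mathcal B_a$ form a $\nu$-null set, and it remains null when finitely many symbols are added or removed (Appendix~\ref{a:gibbs}). So for $\nu$-almost all $\omega$,
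\begin{equation}\label{e:typical}
(\eta,\gamma(\eta))\in\mathcal B_a\quad\text{whenever }\sigma^n\eta\in W^s(\sigma^k\omega)\text{ for some }n,k\ge0 .
\end{equation}

\section{Intermittent time series: two neutral boundaries}

In this section $L_1=0$ and, except in the final example, $\xi_-$ is not arithmetic. We show that the set $\mathcal B_a(\omega)$ of a value is dense in a half line. Two values would then force infinite variation.

\begin{lemma}\label{l:connect}
For each $\delta>0$ there is $n_3$ with the following property. For all $\omega',\omega''\in\Sigma$ and $|t|\le D$ there are $\eta\in W^u(\omega')$ and $0<n\le n_3$ with $\sigma^n\eta\in W^s(\omega'')$ and
\[
\dist(\eta,\omega')<\delta,\qquad\dist(\sigma^n\eta,\omega'')<\delta,\qquad|S_n\xi_-(\eta)-t|<\delta .
\]
\end{lemma}

\begin{proof}
Choose periodic words $P_1,\dots,P_q$ whose sums $t_1,\dots,t_q$ take both signs (Lemma~\ref{l:periodic}) and generate a $\delta/4$-dense subgroup. A closed subsemigroup of $\R$ with elements of both signs is a group. So for each $k$ the numbers $\sum k_lt_l$ with all $k_l\ge k$ are $\delta/3$-dense.

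Let $\eta$ follow $\omega'$ up to index $k$, then the word $v_0P_1^{k_1}v_1\cdots P_q^{k_q}v_q$ with fixed connecting words $v_l$, and then $\omega''$ from index $-k$ on. Let $n$ be the position of $\omega''_0$. Up to an error $O(\theta^k)$, $S_n\xi_-(\eta)$ equals $\sum k_lt_l$ plus a number that depends only on $k$ and the coordinates $|i|\le k$ of $\omega'$ and $\omega''$. Fix $k$ large. Finitely many choices of the $k_l$ then serve for all $\omega',\omega''$ and $t$.
\end{proof}

\begin{proposition}\label{p:dense}
If $a$ is a value of a regular test function, then for $\nu$-almost all $\omega$ the set $\mathcal B_a(\omega)$ is dense in a left half line.
\end{proposition}

\begin{proof}
Let $a$ be attained on $\gamma$, and take $\omega$ with \eqref{e:typical} and $b(\omega)<\infty$. By Lemma~\ref{l:periodic} there is a periodic orbit along which $\xi_-$ has positive sum and $\psi$ has negative sum. Choose $\omega^*\in W^s(\omega)$ that follows this orbit in the distant past. Then $b(\sigma^{-i}\omega^*)$ is bounded for $i\ge0$.

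By \eqref{e:ends} there are $A_1,a_1>0$ with $f^{-i}_{\omega^*}(z)\le z+C-a_1i$ for $z\le-A_1$ and $i\ge0$. By \eqref{e:class} the derivatives $(f^{-i}_{\omega^*})'$ are then bounded away from zero on $(-\infty,-A_1]$, uniformly in $i$.

Let $I\subset(-\infty,-A_1]$ be an open interval with midpoint $z$, and put $z_i=f^{-i}_{\omega^*}(z)$. There is $\delta_0>0$ so that $f^{-i}_{\omega^*}(I)\supset[z_i-\delta_0,z_i+\delta_0]$ for all $i\ge0$. Fix a small $\delta>0$.

By Lemma~\ref{l:chain}, forward images of $\gamma$ contain curves $\gamma'$ of arbitrarily negative height. Take $\omega'$ in the domain of such a curve. Since $z_i\to-\infty$ in steps of size at most $D$, there is $i$ with $|z_i-\gamma'(\omega')|\le D$. Apply Lemma~\ref{l:connect} with $\omega''=\sigma^{-i}\omega^*$ and $t=z_i-\gamma'(\omega')$. By \eqref{e:typical} and invariance, $f^n_\eta(\gamma'(\eta))\in\mathcal B_a(\sigma^n\eta)$. If the height of $\gamma'$ is negative enough in terms of $n_3$ and $\delta$, then \eqref{e:ends} gives
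\[
|f^n_\eta(\gamma'(\eta))-z_i|\le(d+2)\delta .
\]
Lemma~\ref{l:hol} now provides a point of $\mathcal B_a(\sigma^{-i}\omega^*)$ within $C\delta$ of $z_i$, with $C$ independent of $i$ and $\delta$. For $C\delta<\delta_0$ its image under $F^i$ lies in $\mathcal B_a(\omega^*)\cap I$.

So $\mathcal B_a(\omega^*)$ is dense in $(-\infty,-A_1]$. Apply Lemma~\ref{l:hol} once more, from $\omega^*$ to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2) for $L_1=0$]
Let $\phi$ be regular. By \eqref{e:var} and Lemma~\ref{l:inverse}, $\int\operatorname{Var}_I\mathcal A_N\phi(\omega,\cdot)\,d\nu$ is bounded in $N$. By Fatou's lemma, for almost all $\omega$,
\[
\liminf_{N\to\infty}\operatorname{Var}_I\mathcal A_N\phi(\omega,\cdot)<\infty\quad\text{for all compact intervals }I .
\]
Suppose $a\ne a'$ are both values. By Proposition~\ref{p:dense}, some compact interval $I$ contains, for every $k$, points $z_0<\dots<z_k$ that belong alternately to $\mathcal B_a(\omega)$ and $\mathcal B_{a'}(\omega)$. The lower limit is then at least $k|a-a'|$ for every $k$, a contradiction. Lemma~\ref{l:crit} finishes the proof.
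\end{proof}

The arithmetic condition cannot be dropped. The following example resembles the coupled walks in \cite{BC}.

\begin{example}\label{ex:arith}
Take the uniform Bernoulli measure on sequences of symbols $(a_i,b_i)\in\{-1,1\}^2$. Let $\varphi$ be a smooth diffeomorphism of $\R$ with $\varphi(x)>x$ on $(0,1/2)$ and $\varphi(x)=x$ elsewhere, and put $f_\omega(x)=\varphi^{b_0}(x)+a_0$. This defines a system in $\hat{\mathcal S}$ with $L_1=0$ and a connecting orbit.

The orbit of $1/4$ is $k_n+\varphi^{l_n}(1/4)$, where $k_n$ is a simple random walk and $l_n$ makes an independent step $\pm1$ each time $k_n=0$. By the arcsine law and the Hewitt--Savage law, the fraction of the visits to $[0,1/2]$ that lie near $0$ almost surely has lower limit $0$ and upper limit $1$. So the limit in Theorem~\ref{t:main}(2) fails to exist for some test functions.
\end{example}

\section{Intermittent time series: a neutral and a repelling boundary}

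Now $L_1>0$. By \eqref{e:var} and Lemma~\ref{l:inverse}, for $\nu$-almost all $\omega$, all $x,x'\in\R$ and all regular $\phi$,
\begin{equation}\label{e:sync}
\sup_n|S_n\phi(\omega,x)-S_n\phi(\omega,x')|<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(2) for $L_1>0$]
Let $a$ be a value of a regular $\phi$, attained on $\gamma$. By mixing, for each $\omega$ there is $\eta$ in the domain of $\gamma$ with $\sigma^n\eta\in W^s(\omega)$ for some $n$. By \eqref{e:typical} and Lemma~\ref{l:hol}, $\mathcal B_a(\omega)\neq\emptyset$ for almost all $\omega$. Then $\mathcal B_a(\omega)=\R$ by \eqref{e:sync}. So there is at most one value, and Lemma~\ref{l:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
Assume (1). Here $M_n=S_n\xi_-/s_0=S_n\xi_0/s_0+O(1)$. So Theorem~\ref{t:main}(2) and \eqref{e:max} give the limit in (3) for one fixed $x$. By \eqref{e:sync} it holds for all $x$ if $\phi$ is regular. Any test function lies between two regular ones with arbitrarily close integrals, and (3) follows.

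Statement (3) implies (2), because $S_n\xi_0=o(n)$ almost surely.

Assume (2). For almost all $\omega$ there are arbitrarily large $x\in\R$ whose orbit visits each half line $[-B,\infty)$ with frequency zero. Choose such an $\omega$ that also satisfies $\sum_{i=1}^n\xi_+(\sigma^{-i}\omega)\le C-L_1n/2$ for all $n$. By \eqref{e:normal} these sums are the same for all $\eta\in W^u(\omega)$. If $x$ is large enough, \eqref{e:ends} and induction give $f^{-n}_\eta(x)\ge x-C+L_1n/4$ for all such $\eta$.

By Lemma~\ref{l:shadow} there is a shadowing time $n$ with $f^n_\omega(x)\le-A_0-B_0$. Let $\eta$ agree with $\omega$ up to index $n$, and continue it as in Lemma~\ref{l:descent} for the point $(\sigma^n\omega,-A_0)$. Then $(\eta,x)$ lies on a connecting orbit.
\end{proof}

\appendix

\section{Gibbs measures and the Poisson equation}\label{a:gibbs}

The facts recalled here can be found in \cite{PP}. They also hold for $\sigma^{-1}$, after reversing the indices.

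There is a positive H\"older $\mathcal F_0$-measurable function $p$ so that the conditional measures are given, for every $\omega$, by
\[
\nu_\omega\{\eta\;;\;\eta_i=\omega_i\text{ for }1\le i\le n\}=\prod_{i=1}^np(\sigma^i\omega).
\]
The laws of the future $(\eta_i)_{i\ge0}$ under $\nu_\omega$ and under $\nu(\,\cdot\mid\eta_0=\omega_0)$ are equivalent. Images and preimages of null sets under the one-sided shift are null.

A H\"older function $\xi$ is cohomologous to an $\mathcal F_0$-measurable H\"older function $\xi'$. On such functions the operator $Pv(\omega)=\int v\circ\sigma\,d\nu_\omega$ has a spectral gap. So the Poisson equation $v-Pv=\xi'-\int\xi\,d\nu$ has a H\"older solution. With $\zeta=v\circ\sigma-Pv$ we get
\begin{equation}\label{e:poisson}
\xi=\int\xi\,d\nu+\zeta+u\circ\sigma-u .
\end{equation}
Here $u$ and $\zeta$ are H\"older, $\zeta$ is $\mathcal F_1$-measurable, and $\int\zeta\,d\nu_\omega=0$ for all $\omega$. If $\xi$ has mean zero and is not a coboundary, then $S_n\xi/\sqrt n$ is asymptotically normal with variance $\int\zeta^2\,d\nu>0$. If $\int\psi\,d\nu<0$, then \eqref{e:poisson} and Azuma's inequality give $a>0$ with
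\begin{equation}\label{e:LD}
\nu_\omega(S_n\psi\ge-b)\le C_be^{-an}\quad\text{for all }\omega,\ n\text{ and }b .
\end{equation}

\begin{lemma}\label{l:periodic}
Let $\xi,\psi$ be H\"older with $\int\xi\,d\nu\le0$ and $\int\psi\,d\nu<0$, and assume that $\xi$ is not a coboundary. Then both functions have negative sum along some periodic orbit.
\end{lemma}

\begin{proof}
The central limit theorem and the ergodic theorem provide orbit segments along which both sums are arbitrarily negative. Closing a segment to a periodic orbit changes the sums by a bounded amount.
\end{proof}

\section{Walks with small drift}\label{a:drift}

Let $(X_j)$ be an adapted real process with $X_0$ given and steps $\Delta_j=X_{j+1}-X_j$. Write $\E_j$ and $\PP_j$ for conditioning on time $j$. Assume that, for positive constants $K,c,p_0$,
\[
\E_je^{2c|\Delta_j|}\le K,\qquad\PP_j(\Delta_j\le-1)\ge p_0,\qquad\E_j\Delta_j\le Ke^{-c|X_j|}.
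\]
These assumptions persist when $c$ is decreased. The constants below depend only on $K,c,p_0$.

\begin{lemma}\label{l:drift}
\begin{enumerate}
\item There is a concave function $V$ with $V(0)=0$, $1\le V'\le C$ and
\[
\E_jV(X_{j+1})\le V(X_j)-e^{-c|X_j|}.
\]
\item Suppose $\E_j\Delta_j\ge-Ke^{-c|X_j|}$ when $X_j\le0$. Then
\[
\E(X_j^-)^2\le X_0^2+Cj,\qquad\E\sum_{i<j}e^{-c|X_i|}\le C(|X_0|+\sqrt j),
\]
and there are $A,\delta>0$ with
\begin{equation}\label{e:convex}
\E_je^{-c|X_{j+1}|}\ge(1+\delta)e^{-c|X_j|}\quad\text{when }|X_j|>A .
\end{equation}
\item Suppose $\E_j\Delta_j\le-1/K$ when $X_j\le-K$. Then
\[
\E\sum_{i\ge0}e^{-c|X_i|}\le C(1+|X_0|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V'(x)=\exp(k\int_x^\infty e^{-c|t|}\,dt)$. By concavity, $V(x+\Delta)-V(x)-V'(x)\Delta$ is nonpositive. For $\Delta\le-1$ it is at most
\[
-\tfrac12\big(V'(x-\tfrac12)-V'(x)\big)\le-\tfrac k4e^{-c/2}V'(x)e^{-c|x|}.
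\]
For large $k$ this outweighs the drift.

(2) The second derivative of $(x^-)^2$ is at most $2$, so
\[
\E_j(X_{j+1}^-)^2\le(X_j^-)^2-2X_j^-\E_j\Delta_j+\E_j\Delta_j^2\le(X_j^-)^2+C .
\]
This gives the first bound. The second follows because, by (1), the expected sum is at most $V(X_0)+C\E X_j^-$.

As $X_j\to-\infty$, the quotient $\E_je^{-c|X_{j+1}|}/e^{-c|X_j|}$ equals
\[
\E_je^{c\Delta_j}+o(1)\ge1+p_0(e^{-c}-1+c)+o(1).
\]
As $X_j\to\infty$ it equals $\E_je^{-c\Delta_j}+o(1)\ge1+p_0(e^c-1-c)+o(1)$. This proves \eqref{e:convex}.

(3) Put $v_j=V(X_j)$. For small $\beta>0$ let $\Phi(v)=e^{\beta v}$ for $v\le0$ and $\Phi(v)=1+\beta v$ for $v\ge0$. Expand $\E_j\Phi(v_{j+1})-\Phi(v_j)$ by Taylor's formula.

For $X_j\le0$ the drift of $v_j$ is at most a negative constant $-\delta$, by (1) and concavity. So the linear term is at most $-\delta\beta e^{\beta v_j}$, and the remainder is at most $C\beta^2e^{\beta v_j}$. For $X_j>0$ the linear term is at most $-\beta e^{-cX_j}$, and the remainder is at most $C\beta^2\E_j(\Delta_j^2;|\Delta_j|>X_j)\le C\beta^2e^{-cX_j}$.

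For small $\beta$, the positive sequence $\Phi(v_j)$ therefore has drift at most $-e^{-c|X_j|}/C$. Sum over $j$.
\end{proof}

\section{Expanding maps}\label{a:exp}

We identify $E_m$ with a factor of the full shift on $\{0,\dots,m-1\}$, through $y=\sum_{i\ge0}\omega_im^{-i-1}$. The uniform Bernoulli measure projects to Lebesgue measure.

\begin{proof}[Proof of Theorem~\ref{t:exp}]
For small $r_0$ the maps \eqref{e:HR} are diffeomorphisms, and $\xi_0=\xi$. Since $|r(y,x)|\le r_0\min\{x,1-x\}$, the walk on the line satisfies $|f_\omega(x)-x-\xi(y)|\le Cr_0$. By Lemma~\ref{l:periodic} there is $\omega$ of some period $q$ with $S_q\xi(\omega)<0$. For small $r_0$ there is then $\delta>0$ with $f^q_\omega(x)\le x-\delta$ for all $x$. So the orbits over $\omega$ are connecting orbits. Also $S_q\xi_1(\omega)>0$, so $\xi_1$ is not a coboundary.

Suppose that all periodic sums of $\xi$ lie in $a\mathbb Z$, $a>0$. By Liv\v{s}ic's theorem \cite{PP}, $\xi=u\circ\sigma-u \bmod a$ for a continuous function $u$ from the one-sided shift to $\R/a\mathbb Z$. Prefixing more and more zeros to $\omega$ shows that, up to a constant and modulo $a$, $u$ equals
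\[
\tilde u(y)=\sum_{i\ge1}\big(\xi(y/m^i)-\xi(0)\big),
\]
which is continuous on $\I$.

The function $\xi+\tilde u-\tilde u\circ E_m$ takes values in $a\mathbb Z$, so it is constant on each branch of $E_m$. Between consecutive branches it always jumps by $\tilde u(1)-\tilde u(0)$. It is therefore an affine function of $\lfloor my\rfloor=my-E_m(y)$, which is cohomologous to $(m-1)y$. As $\xi$ has mean zero, it is cohomologous to a multiple of $2y-1$. If $\xi(0)=\xi(1)$, evaluating at the constant sequences $0$ and $m-1$ shows that this multiple is zero. Then $\xi$ would be a coboundary.
\end{proof}

\end{document}
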